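\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\Hp}{H^1_{\rm par}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Frob}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Lower order terms and the family]{Lower order terms in the $1$-level density determine a one-parameter family up to finitely many possibilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

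\begin{abstract}
The main term in the $1$-level density of a one-parameter family of elliptic curves retains very little of the family. Miller showed by examples that the lower order terms also respond to complex multiplication, torsion and rank. We prove that they determine almost everything. Up to change of variable, only finitely many families over $\Q(T)$ have the same lower order terms as a given non-isotrivial one. For $100\%$ of families there is no other, though for some families there is. For rational surfaces the constants in the expansion in powers of $1/\log N$ suffice. The finiteness statement is a case of a theorem on one-parameter geometric families of any rank and weight: if the monodromy is infinite and absolutely irreducible, then the unordered Frobenius polynomials of the fibers determine the local system up to finitely many possibilities. All results are unconditional.
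\end{abstract}

\maketitle

\section{Introduction}

The Generalized Riemann Hypothesis places the non-trivial zeros of an $L$-function on a line, and random matrix theory predicts how they are arranged along it. Katz and Sarnak \cite{KS} conjectured that the zeros near the central point, averaged over a family, follow one of a short list of laws. There is now much evidence for this; see \cite{ILS,Mil1,SST}. The limiting law forgets nearly all of the arithmetic of the family. We ask how much of that arithmetic survives in the lower order terms.

We begin with notation. A \emph{family of elliptic curves} is an equation
\begin{equation}
\E:\ y^2=x^3+A(T)x+B(T),\qquad A,B\in\Z[T],\qquad \Delta=4A^3+27B^2\ne0 .
\end{equation}
It is \emph{non-isotrivial} if $j(T)$ is not constant. Two families are \emph{equivalent} if they become isomorphic over $\Q(T)$ after a substitution $T\mapsto\gamma(T)$ with $\gamma\in{\rm PGL}_2(\Q)$. For the fiber $E_t$ write
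\begin{equation}
L(s,E_t)=\prod_p\big(1-\alpha_t(p)p^{-s}\big)^{-1}\big(1-\beta_t(p)p^{-s}\big)^{-1},
\end{equation}
with central point $1/2$, and put $a_t(p)=\sqrt p\,(\alpha_t(p)+\beta_t(p))$. Denote the non-trivial zeros by $\frac12+i\gamma_t$; we do not assume that $\gamma_t$ is real.

Let $\phi$ be an even Schwartz function with $\hphi$ compactly supported. The $1$-level density is the average of $\sum_{\gamma_t}\phi(\gamma_t\frac{\log N}{2\pi})$ over $N<t\le2N$. The explicit formula writes it as a sum of three pieces. One is $\hphi(0)/\log N$ times the average log-conductor. One comes from the Gamma factor and is the same for all families. The third is
\begin{equation}\label{eq:S}
S_\E(N;\phi)=-\frac2N\sum_{N<t\le 2N}\sum_p\sum_{m\ge1}\frac{\alpha_t(p)^m+\beta_t(p)^m}{p^{m/2}}\,\frac{\log p}{\log N}\,\hphi\left(m\frac{\log p}{\log N}\right).
\end{equation}

For small support and a non-isotrivial rational surface of rank $r$ over $\Q(T)$, the sum \eqref{eq:S} tends to $(r+\frac12)\phi(0)$, by work of Michel \cite{Mic} and Rosen and Silverman \cite{RoSi}; see \cite{Mil1}. Young \cite{Yo} found the next term for some two-parameter families. Miller \cite{Mil2} expressed it through the moments of the $a_t(p)$ and evaluated it for several one-parameter families, obtaining different constants.\footnote{Miller rescales by the average log-conductor, and in some examples he sieves $t$. We use $\log N$ so that any two families are measured on the same scale.} David, Huynh and Parks \cite{DHP} used the Ratios Conjecture to predict the density of two families up to a power saving. Recently Chen, Im, Miller and Pradhan \cite{CIMP} established the conjectured negative bias of the second moment, assuming the generalized Sato-Tate conjecture.

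These works start from a family and compute its lower order terms. We go in the other direction. We say that $\E$ and $\E'$ \emph{have the same lower order terms} if there is a $\sigma>0$ such that, for every $\phi$ with $\hphi$ supported in $(-\sigma,\sigma)$,
\begin{equation}\label{eq:same}
S_\E(N;\phi)-S_{\E'}(N;\phi)=O_\phi(N^{-\delta})\qquad\text{for some }\delta=\delta(\phi)>0 .
\end{equation}

\begin{thm}[Finiteness]\label{thm:finite}
Let $\E$ be any non-isotrivial family of elliptic curves. The families with the same lower order terms as $\E$ lie in finitely many equivalence classes.
\end{thm}

No assumption is made on the degrees, the coefficients or the bad primes of the other families.

\begin{thm}[Generic uniqueness]\label{thm:generic}
Fix $n\ge1$, and order the families with $\deg A\le4n$ and $\deg B\le6n$ by the largest absolute value of a coefficient. For $100\%$ of these $\E$, every family with the same lower order terms as $\E$ is equivalent to $\E$.
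\end{thm}

All the elliptic examples in \cite{Mil2} are rational surfaces. For non-isotrivial rational surfaces, \eqref{eq:same} is a statement about a sequence of real numbers, the first of which is the kind of constant computed there.

\begin{thm}[Rational surfaces]\label{thm:constants}
Let $\E$ be a non-isotrivial rational elliptic surface of rank $r$ over $\Q(T)$. There are constants $c_j(\E)$ such that, for $\hphi$ supported in $(-2/3,2/3)$ and every $J$,
\begin{equation}\label{eq:expansion}
S_\E(N;\phi)=\left(r+\frac12\right)\phi(0)+\sum_{j=0}^{J-1}\frac{c_j(\E)\,\hphi^{(2j)}(0)}{(\log N)^{2j+1}}+O\left(\frac1{(\log N)^{2J+1}}\right).
\end{equation}
Two such families have the same lower order terms if and only if all their constants $c_j$ agree.
\end{thm}

The mechanism behind Theorem \ref{thm:finite} is not special to elliptic curves. Fix a prime $\ell$. A \emph{geometric family} is a pair $(U,\F)$, where $U=\PP^1_\Q\setminus S$ with $S$ finite and $\F$ is a lisse $\Q_\ell$-sheaf on $U$, such that
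\begin{itemize}
\item[(G1)] $\F$ extends to a pure lisse sheaf on a model of $U$ over some $\Z[1/M]$;
\item[(G2)] on $U(\mathbb C)$, $\F$ comes from a polarizable variation of $\Z$-Hodge structure;
\item[(G3)] the local monodromy of $\F$ is non-trivial at every point of $S$.
\end{itemize}
Every cohomology group, or primitive cohomology group, of a smooth projective variety over $\Q(T)$ gives an example. The \emph{spectrum} of the family over $\FF_q$ is the multiset of characteristic polynomials of Frobenius at the points of $U(\FF_q)$. Knowing it is the same as knowing all moments of the Satake parameters. Two families are \emph{isospectral} if their spectra over $\FF_p$ agree for all large $p$. They are \emph{isomorphic} if the sheaves become isomorphic over $\Q$ after a substitution in ${\rm PGL}_2(\Q)$.

\begin{thm}[Finiteness for geometric families]\label{thm:general}
Let $\ell$ be odd, and let $(U,\F)$ be a geometric family whose geometric monodromy group is infinite and absolutely irreducible. Up to isomorphism, only finitely many geometric families are isospectral to $(U,\F)$.
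\end{thm}

To prove this we apply Faltings' theorems to the covers of $U$ that trivialize the sheaf modulo $\ell^n$. There are two difficulties. First, the spectrum does not count the points on these covers, because a characteristic polynomial does not distinguish the identity from a unipotent matrix. Indeed isogenous families are isospectral, and their covers can differ. We show that the spectrum nevertheless confines the bad primes of the Jacobians of all the covers to a fixed finite set. The argument passes from algebraic to finite coefficients by $\ell$-adic approximation, an idea we take from completed cohomology \cite{Em}. Second, we need a single level $n$ at which all the competing covers have genus at least two. We find one by studying the distribution of $\Tr((\log g)^2)$ on the monodromy group.

The following two examples are treated in \S\ref{sec:examples}.
\begin{itemize}
\item \textbf{A family that is determined (Theorem \ref{thm:miller}):} every family with the same lower order terms as Miller's $y^2=x^3-3x+12T$ is equivalent to it.
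\item \textbf{A family that is not (Theorem \ref{thm:wang}):} $y^2=x^3-3x+12T^8$ and $y^2=x^3-3x+192T^8$ have the same lower order terms, and they are not equivalent even up to isogeny.
\end{itemize}

\begin{rek}
The situation resembles that of compact hyperbolic surfaces. The Laplace spectrum determines such a surface up to finitely many possibilities (McKean \cite{McK}), and generically determines it uniquely (Wolpert \cite{Wo}), but not always (see Sunada \cite{Su}). In arithmetic, Cornelissen \cite{Co} and Booher and Voloch \cite{BV} recover a curve over a finite field from the $L$-functions of its abelian covers. Rajan and Subramanian \cite{RS} prove a Torelli theorem for an elliptic surface together with all its base changes. In those results the data are attached to the covers, whereas here only unordered characteristic polynomials are given.
\end{rek}

\begin{rek}
Theorems \ref{thm:finite} and \ref{thm:general} are not effective, and we do not classify the isospectral pairs. We state Theorem \ref{thm:general} in terms of spectra because the $L$-functions of the fibers are not known to continue in general.
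\end{rek}

In \S\ref{sec:explicit} we show that the lower order terms carry the same information as the moments. In \S\ref{sec:prelim} we translate the moments into cohomology. The finiteness theorems are proved in \S\ref{sec:finite}. Section \ref{sec:examples} and Appendix \ref{app} contain the proof of Theorem \ref{thm:generic} and the two examples.

\section{Explicit Formulas}\label{sec:explicit}

\subsection{Averaging over the Family}

The Satake parameters at $p$ are defined for every $t\in\Z_p$ with $\Delta(t)\neq0$. Using the Haar probability measure, put
\begin{equation}
b_\E(p^m)=\int_{\Z_p}\big(\alpha_t(p)^m+\beta_t(p)^m\big)\,dt .
\end{equation}

\begin{lem}\label{lem:average}
If $\hphi$ is supported in $(-\sigma,\sigma)$ with $\sigma<2/3$, then
\begin{equation}
S_\E(N;\phi)=-\frac2{\log N}\sum_n\frac{b_\E(n)\Lambda(n)}{\sqrt n}\,\hphi\left(\frac{\log n}{\log N}\right)+O\big(N^{3\sigma/2-1}\big).
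\end{equation}
\end{lem}

\begin{proof}
There is an integer $c\ge1$ such that the Euler factor of $y^2=x^3+Ax+B$ over $\Q_p$ depends only on $A$, $B$ and $\Delta$ up to multiplication by $1+p^c\Z_p$. For $p\ge5$ we may take $c=1$. For $p=2,3$ and non-integral $j$, the factor depends only on the square class of $B$. For $p=2,3$ and integral $j$, we may rescale $(A,B)$ into a compact set on which the factor is locally constant.

Let $\theta$ run over the roots in $\Qb_p$ of the non-zero polynomials among $A,B,\Delta$. For $t\in\Z_p$ not a root, let $k(t)$ be the least integer $k\ge0$ with $v_p(t-\theta)\le k$ for all $\theta$. Both $k(t)$ and the Euler factor are constant on $t+p^{k(t)+c}\Z_p$. The set where $k(t)\ge k$ lies in $O(1)$ classes modulo $p^k$. Hence the set where $k(t)=k$ is a union of $O(p)$ classes modulo $p^{k+c}$.

The proportion of integers in $(N,2N]$ lying in a residue class differs from the measure of the class by $O(1/N)$. We apply this for each $k\le\log N/\log p$. The remaining $t$ lie in $O(1)$ classes to a modulus exceeding $N$. Thus the average of $\alpha_t(p)^m+\beta_t(p)^m$ is $b_\E(p^m)+O(p\log N/N)$, uniformly in $m$. Substituting in \eqref{eq:S} gives the lemma.
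\end{proof}

\subsection{Recovering the Moments}

For two families set $w(n)=(b_\E(n)-b_{\E'}(n))\Lambda(n)/\sqrt n$.

\begin{lem}\label{lem:moments}
Two families have the same lower order terms if and only if $b_\E=b_{\E'}$.
\end{lem}

\begin{proof}
Sufficiency follows from Lemma \ref{lem:average}. Conversely, assume \eqref{eq:same}. For small $\sigma_0>0$ let $\mathcal D$ be the Fr\'echet space of even smooth functions supported in $[-\sigma_0,\sigma_0]$, and put $T_N(h)=\sum_n w(n)h(\log n/\log N)$. By Lemma \ref{lem:average}, $\mathcal D$ is the union over $k\ge1$ of the closed, convex, symmetric sets
\[
\{h:\ |T_N(h)|\le kN^{-1/k}\ \text{ for all }N\ge2\}.
\]
By Baire's theorem one of them is a neighborhood of $0$. So there are $i$ and $\delta>0$ with $T_N(h)\ll\|h\|_{C^i}N^{-\delta}$, uniformly in $h$.

Given $n_0\ge 2$, choose an even smooth compactly supported $g$ with $g(\log n_0)=1$ and $g(\log n)=0$ for all other $n$. For large $N$ take $h(u)=g(u\log N)$. Then $w(n_0)=T_N(h)\ll(\log N)^iN^{-\delta}$, so $w(n_0)=0$.
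\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constants}]
Let $\chi$ be the character of the Galois action on $\E(\Qb(T))\otimes\Q$. It contains the trivial character $r$ times. As the surface is rational, its second cohomology is algebraic, and the sum of $a_t(p)$ over the smooth fibers is $-p\chi(p)+O(1)$; see \cite{RoSi}. The sum of $a_t(p)^2$ is $p^2+O(p^{3/2})$ by \cite{Mic}. Therefore
\begin{equation}\label{eq:b12}
\frac{b_\E(p)}{\sqrt p}=-\frac{\chi(p)}p+O(p^{-3/2}),\qquad b_\E(p^2)=-1+O(p^{-1/2}),\qquad |b_\E(p^m)|\le2 .
\end{equation}
Put $\kappa=r+\frac12$ and $R(x)=\kappa x+\sum_{\log n\le x}b_\E(n)\Lambda(n)/\sqrt n$. By the Chebotarev density theorem with its classical error term, $R(x)$ is a constant plus $O(e^{-\eta\sqrt x})$ for some $\eta>0$. Lemma \ref{lem:average}, partial summation and Taylor's theorem give \eqref{eq:expansion} with
\[
c_j(\E)=-\frac2{(2j)!}\int_0^\infty x^{2j}\,dR(x).
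\]
Thus $-c_j(\E)/2$ is the coefficient of $z^{2j}$ in
\[
Z_\E(z)=\frac\kappa z+\sum_n\frac{b_\E(n)\Lambda(n)}{n^{1/2+z}}.
\]
Artin $L$-functions have no zeros or poles on $\Re s=1$ away from $s=1$. So \eqref{eq:b12} shows that $Z_\E$ is holomorphic in a neighborhood of $\Re z\ge0$.

If $b_\E=b_{\E'}$ then the constants agree. Conversely, if the constants agree then $Z_\E-Z_{\E'}$ is odd near $0$, with real Taylor coefficients. Its real part therefore vanishes on the whole imaginary axis. The Fourier transform of the tempered measure $\nu=\sum_n w(n)(\delta_{\log n}+\delta_{-\log n})$ is the limit of $2\Re\sum_n w(n)n^{-x-iy}$ as $x\to0^+$. Only the terms $\kappa/z$ contribute to this limit, so it is a multiple of $\delta_0$. Hence $\nu$ is a multiple of Lebesgue measure. Being atomic, it is zero. Now apply Lemma \ref{lem:moments}.
\end{proof}

\section{Preliminaries for One-Parameter Families}\label{sec:prelim}

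\subsection{Notation}

Cohomology is always taken over $\Qb$ and regarded as a representation of $G_\Q={\rm Gal}(\Qb/\Q)$. Let $(U,\F)$ satisfy (G1), with $\F$ of rank $d$ and $S$ non-empty. Enlarge $M$ so that $\ell\mid M$ and $S$ is \'etale over $\Z[1/M]$. An algebraic representation $V$ of $\GL_d$ gives a sheaf on $U$, which we also call $V$. Write $\Hp(U,V)$ for the image of $H^1_c(U,V)$ in $H^1(U,V)$.

The sheaves $V$ are tamely ramified along $S$. So these groups are unramified at every $p\nmid M$, and they agree with the corresponding groups in characteristic $p$ \cite[\S4.7]{Ka}. Note that $M$ does not depend on $V$. For irreducible $V$ the sheaf is pure of some weight $v$. By Deligne \cite{De3}, at every $p\nmid M$,
\begin{equation}\label{eq:weights}
\begin{gathered}
H^2_c(U,V)\text{ is pure of weight }v+2,\qquad \Hp(U,V)\text{ is pure of weight }v+1,\\
\ker\big(H^1_c(U,V)\to\Hp(U,V)\big)\text{ has weights at most }v .
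\end{gathered}
\end{equation}

Choose a lattice in $\F$ stable under $\pi_1(U)$. Put $G=\GL_d(\Z_\ell)$, and let $\Gamma\subset G$ be the image of $\pi_1(U_{\Qb})$. Under (G2) the identity component of the Zariski closure of $\Gamma$ is semisimple \cite[\S4.2]{De1}. A linear Lie algebra and its algebraic hull have the same derived algebra, so the $\ell$-adic Lie algebra $\mathfrak g$ of $\Gamma$ is semisimple. In particular, open subgroups of $\Gamma$ have finite abelianization.

\subsection{Moments and Cohomology}

\begin{lem}\label{lem:cohom}
Let $(U,\F)$ and $(U',\F')$ satisfy {\rm (G1)} and be isospectral, with $S\ne\emptyset$.
\begin{enumerate}
\item The permutation representations of $G_\Q$ on $S(\Qb)$ and $S'(\Qb)$ are isomorphic.
\item For each irreducible $V$, the groups $H^2_c$, $H^1_c$ and $\Hp$ have the same semisimplifications for the two families.
\item The spectra agree over every finite field of large characteristic.
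\item The characteristic polynomial has the same distribution on $\Gamma$ and on $\Gamma'$ with respect to Haar measure.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\#U(\FF_p)=\#U'(\FF_p)$ for large $p$, which gives (1). The trace formula reads
\begin{equation}\label{eq:trace}
\sum_{t\in U(\FF_q)}\Tr(\Fr_t\mid V)=\Tr(\Fr_q\mid H^2_c(U,V))-\Tr(\Fr_q\mid H^1_c(U,V)).
\end{equation}
For large $q=p$ the left side is the same for both families. By Chebotarev's theorem the virtual representations on the right are equal. Sorting their constituents by weight with \eqref{eq:weights} gives (2). Hence \eqref{eq:trace} agrees for all $V$ and all $q$ prime to $MM'$. Every polynomial in the coefficients of the characteristic polynomial is a combination of characters of $\GL_d$, so (3) follows.

For (4), fix $m$ and a large $p$. The geometric monodromy groups in characteristic $p$ are $\Gamma$ and $\Gamma'$. Let $q=p^f$ with $f\to\infty$ through sufficiently divisible integers. By Chebotarev's theorem for curves over finite fields, the Frobenius classes become equidistributed in $\Gamma\bmod\ell^m$ and in $\Gamma'\bmod\ell^m$. Now use (3).
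\end{proof}

\subsection{Families of Elliptic Curves}

To $\E$ we attach the set $U\subset\PP^1$ where it has good reduction, and the sheaf $\F$ of first cohomology groups of the fibers. This is a geometric family, and its spectrum does not depend on $\ell$. If $\E$ is non-isotrivial, its topological monodromy has finite index in ${\rm SL}_2(\Z)$, and there is an exact sequence
\begin{equation}\label{eq:theta}
0\to\Theta_\E\to H^1_c(U,\F)\to\Hp(U,\F)\to0,\qquad \Theta_\E=\bigoplus_{s\in S(\Qb)}\F^{I_s}.
\end{equation}
Here $I_s$ is the inertia group at $s$. An additive fiber contributes nothing to $\Theta_\E$. A multiplicative fiber contributes a line, on which the stabilizer of $s$ acts by the sign of its action on the two branches at a node. Thus $\Theta_\E$ has weight $0$, while $\Hp(U,\F)$ has weight $2$.

\begin{lem}\label{lem:elliptic}
Suppose $\E$ is non-isotrivial and $\E'$ has the same lower order terms. Then $\E'$ is non-isotrivial and isospectral to $\E$. The two families have the same number of singular fibers and of multiplicative fibers, $\Theta_\E\cong\Theta_{\E'}$, and $\deg j=\deg j'$.
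\end{lem}

\begin{proof}
Let $\mu_p(a)$ be the measure of the set of $t\in\Z_p$ for which $E_t$ has good reduction and $a_t(p)=a$. The sequences $(\alpha^m)_{m\ge1}$ for distinct $\alpha\ne0$ are linearly independent, and the Satake parameters have modulus one exactly when the reduction is good. So the numbers $b_\E(p^m)$ determine $\mu_p$.

Let $p$ be large, and use an equation that is minimal over $\Q[T]$. A residue class lying in $U(\FF_p)$ contributes $1/p$ to a single $\mu_p(a)$. Any other class contains a point $s\in\Z_p$ of $S$. If $v_p(t-s)=1$, the valuations of $A(t),B(t),\Delta(t)$ are the orders of $A,B,\Delta$ at $s$, so $E_t$ has bad reduction. Such a class therefore contributes at most $p^{-2}$. With $U^\circ=U\setminus\{\infty\}$ we obtain
\[
\#\{t\in U^\circ(\FF_p):a_t(p)=a\}=\lfloor p\,\mu_p(a)\rfloor .
\]
By Lemma \ref{lem:moments}, the restrictions of the two sheaves to $U^\circ$ and $U'^\circ$ are isospectral, and Lemma \ref{lem:cohom} applies to them.

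An isotrivial family has finite cyclic monodromy in ${\rm SL}_2$, so a family is non-isotrivial exactly when $H^2_c(U^\circ,{\rm Sym}^2)=0$. Hence $\E'$ is non-isotrivial. By \eqref{eq:theta}, the weight one part of $H^1_c(U^\circ,\F)$ is $H^1(E_\infty)$ if $\infty\in U$, and is zero otherwise. So the two fibers at infinity are either both singular, or both smooth with the same traces. This proves that the families are isospectral.

Lemma \ref{lem:cohom} and \eqref{eq:theta} now give the claims on the fibers and on $\Theta$. Finally, Lemma \ref{lem:cohom}(3) shows that the families have equally many supersingular fibers over $\overline{\FF}_p$. This number is $(\deg j)\,p/12+O(1)$ as $p\to\infty$.
\end{proof}

\section{Isospectral Families}\label{sec:finite}

Fix $(U,\F)$ as in Theorem \ref{thm:general}, and fix $M$ for this family as in \S\ref{sec:prelim}. Call a geometric family isospectral to it a \emph{partner}. Since $\mathfrak g$ is semisimple and non-zero, $\Gamma$ is not abelian, so $|S(\Qb)|\ge3$. By Lemma \ref{lem:cohom}, a partner $(U',\F')$ has $|S'(\Qb)|=|S(\Qb)|$. It is also absolutely irreducible, because $\Gamma'$ acts semisimply and its commutant has dimension $\dim H^2_c(U',\End\F')=1$.

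Put $G_n=\GL_d(\Z/\ell^n\Z)$. Let $Y_n\to U'$ be the $G_n$-torsor of bases of the partner's lattice modulo $\ell^n$, and let $X_n$ be its smooth compactification. The curve $X_n$ and the action of $G_n$ are defined over $\Q$. The geometric components of $X_n$ are isomorphic Galois covers of $\PP^1$ with group $\Gamma'\bmod\ell^n$.

\subsection{Good Reduction of the Jacobians}

\begin{lem}\label{lem:unram}
For every partner and every $n\ge1$, the representation $H^1(X_n,\Q_\ell)$ is unramified at all $p\nmid M$.
\end{lem}

\begin{proof}
Fix $p\nmid M$ and an element $\tau$ of an inertia group at $p$.

\emph{Algebraic coefficients.} Let $V$ be irreducible. By Lemma \ref{lem:cohom} and \eqref{eq:weights}, the semisimplification of $\Hp(U',V)$ is unramified and pure at $p$. So inertia acts unipotently on $\Hp(U',V)$, through a nilpotent monodromy operator which Frobenius scales by $p^{\pm1}$. If that operator were non-zero, two Frobenius eigenvalues would have ratio $p$, contrary to purity. Hence $\tau$ acts trivially on $\Hp(U',V)$ for every algebraic $V$.

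\emph{Approximation.} Fix $m$, and let $W=(\Z/\ell^m\Z)[G_n]$. Let $\mathfrak a_k$ be the annihilator of $\bigoplus_{i\le k}(\Q_\ell^d)^{\otimes i}$ in the compact ring $\Z_\ell[[G]]$. These closed ideals decrease with $k$. An element of their intersection is a measure on $G$ that kills every polynomial in the matrix entries. Such polynomials are dense in the continuous functions on $G$, so the intersection is zero. By compactness, some $\mathfrak a_k$ lies in the open kernel of $\Z_\ell[[G]]\to W$. With $L=\Z_\ell[[G]]/\mathfrak a_k$ we get an exact sequence of $G$-modules
\[
0\to L_0\to L\to W\to0 .
\]
The module $L$ is free of finite rank over $\Z_\ell$. Moreover $L\otimes\Q_\ell$ is a submodule of an algebraic representation, and so is algebraic. Thus $\tau$ acts trivially on $\Hp(U',L\otimes\Q_\ell)$.

\emph{Bounding the torsion.} Let $\Gamma'_n=\ker(\Gamma'\to G_n)$, and let $e$ be the order of its abelianization. The integer $e$ does not depend on $m$. As a $\Gamma'$-module, $W$ is a sum of modules induced from the trivial $\Gamma'_n$-module $\Z/\ell^m\Z$. By Shapiro's lemma, $e$ kills $H_1(\Gamma',W)$ and $H^1(\Gamma',W)$.

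Let $x\in H^1_c(U',W)$. The obstruction to lifting $x$ to $H^1_c(U',L)$ lies in the kernel of $H^2_c(U',L_0)\to H^2_c(U',L)$. Up to a Tate twist this is the map on $\Gamma'$-coinvariants, whose kernel is a quotient of $H_1(\Gamma',W)$. So $ex$ lifts to some $y\in H^1_c(U',L)$.

The image $z$ of $(\tau-1)y$ in $H^1(U',L)$ is torsion. As $L$ is torsion free, $z$ restricts to the zero homomorphism on the kernel of $\pi_1(U'_{\Qb})\to\Gamma'$. Hence the image of $z$ in $H^1(U',W)$ comes from $H^1(\Gamma',W)$, and is killed by $e$.

We have shown that $e^2(\tau-1)$ kills the image of $H^1_c(U',W)$ in $H^1(U',W)$. That image is $H^1(X_n,\Z/\ell^m\Z)$. Letting $m\to\infty$ completes the proof.
\end{proof}

\subsection{A Uniform Level}

\begin{lem}\label{lem:genus}
There is an $n\ge1$ such that, for every partner, the geometric components of $X_n$ have genus at least $2$.
\end{lem}

\begin{proof}
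Suppose not. For each $n$ choose a partner, with monodromy group $\Gamma^{(n)}$, for which the components of $X_n$ have genus at most one. A finite group of automorphisms of such a curve has an abelian subgroup of index at most $12$ with two generators. Lift these generators to $a_n,b_n\in\Gamma^{(n)}$. Pass to a subsequence along which $a_n\to a$ and $b_n\to b$, and along which $\Gamma^{(n)}\bmod\ell^m$ is eventually constant for every $m$. In the limit we get a closed subgroup $\Gamma^\infty\subset G$. The elements $a$ and $b$ commute and topologically generate an open subgroup of it. By Lemma \ref{lem:cohom}(4), the characteristic polynomial has the same distribution on $\Gamma^\infty$ and on $\Gamma$. Replacing $a$ and $b$ by powers, we may assume $a\equiv b\equiv1\bmod\ell$.

For $g\in G$ put $\log g=|G_1|^{-1}\log(g^{|G_1|})$ and $Q(g)=\Tr((\log g)^2)$. Let $\Omega$ be the open and closed set of $g$ whose characteristic polynomial is congruent to $(X-1)^d$ modulo $\ell^d$. Both $Q$ and $\Omega$ are defined by the characteristic polynomial. So $Q(\Gamma)=Q(\Gamma^\infty)$, and the set
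\[
\Omega_m=\{g\in\Omega:\ |Q(g)|_\ell\le\ell^{-m}\}
\]
has the same measure in the two groups.

Consider first $\Gamma$. The form $\Tr(\xi^2)$ is non-degenerate on the semisimple algebra $\mathfrak g$, and $\dim\mathfrak g\ge3$. It therefore represents at least three of the four square classes of $\Q_\ell^\times$, and so does $Q$ on $\Gamma$. On $\Omega$ the logarithm is an analytic embedding, with inverse $\exp$. It identifies $\Gamma\cap\Omega$ with a compact open subset of $\mathfrak g$, and carries Haar measure to a measure with bounded density. For a non-degenerate form in at least three variables, the vectors of a lattice with value of size at most $\ell^{-m}$ have measure $O(\ell^{-m})$. Thus $\Omega_m$ has measure $O(\ell^{-m})$ in $\Gamma$.

Now consider $\Gamma^\infty$. The elements $a^xb^y$ with $x,y\in\Z_\ell$ form an open subgroup contained in $\Omega$, and $Q(a^xb^y)$ is a binary quadratic form in $x,y$. If the form is anisotropic, it represents only two square classes. The same is then true of $Q$ on $\Gamma^\infty$, since $Q(g^k)=k^2Q(g)$. Otherwise the form is a product of two linear forms over $\Q_\ell$, and $\Omega_m$ has measure $\gg m\ell^{-m}$ in $\Gamma^\infty$. Both cases contradict the previous paragraph.
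\end{proof}

We fix this $n$ from now on. A point of $S'$ need not be a branch point of $X_n$, since its local monodromy may be trivial modulo $\ell^n$. The next lemma controls such points.

\begin{lem}\label{lem:cusps}
Each geometric component of $X_n$ is defined over a field unramified outside $M$. So is each point of $X_n$ above a point of $S'$ where the local monodromy has infinite order.
\end{lem}

\begin{proof}
Let $p\nmid M$ and $m\ge n$. Inertia at $p$ acts trivially on $H^1(X_m,\Q_\ell)$, to which every component contributes. So it preserves every component. This gives the first claim.

Let $x$ be a point as in the second claim. For $m$ large, a point $x'\in X_m$ above $x$ is fixed by some $g\in G_m$ of order $\ell$. The component containing $x'$ is defined over $\Q_p^{\rm ur}$. Its Jacobian has good reduction, by Lemma \ref{lem:unram} and the N\'eron-Ogg-Shafarevich criterion. So the component has a stable model over the completed ring of integers $\OO$ of $\Q_p^{\rm ur}$ \cite[Theorem 2.4]{DM}, and $g$ acts on this model.

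The reduction of $x'$ is fixed by $g$. As $\ell$ is odd and different from $p$, the element $g$ preserves the branches there and can be linearized. At a node it acts on $\OO[[u,v]]/(uv-p^k)$ by $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$ with $\zeta\ne1$, and has no fixed point on the generic fiber. So $x'$ reduces to a smooth point, where $g$ acts on $\OO[[u]]$ by $u\mapsto\zeta u$ with $\zeta\neq1$. Then $x'$ is the point $u=0$. It is fixed by inertia, and hence so is $x$.
\end{proof}

\subsection{Results}

We use three finiteness theorems. The first two are due to Faltings \cite{Fa}, in the first case combined with Torelli's theorem \cite[\S12]{Mln}. The third is due to Deligne \cite{De4}.
\begin{itemize}
\item[(F1)] Over a number field, only finitely many curves of a given genus $g\ge2$ have a Jacobian with good reduction outside a given finite set of places.
\item[(F2)] A curve of genus at least $2$ has finitely many points over a number field.
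\item[(F3)] On a fixed smooth connected complex variety, only finitely many $\Q$-local systems of a given rank come from a polarizable variation of $\Z$-Hodge structure.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We first work over $\Qb$. Let $K$ be the compositum of all fields unramified outside $M$ of degree at most $|G_n|\,|S(\Qb)|$. It is a number field by Hermite's theorem. For any partner, choose a geometric component $X$ of $X_n$. It is defined over $K$, and so are its points described in Lemma \ref{lem:cusps}. Its genus is at least $2$, and is bounded by the Riemann-Hurwitz formula. By Lemma \ref{lem:unram} and (F1), there are finitely many possibilities for $X$ over $K$.

The map $X\to\PP^1$ is the quotient by a subgroup of the finite group ${\rm Aut}(X_{\Qb})$. The kernel of $G\to G_1$ is torsion free, so by (G3) a point of $S'$ with finite local monodromy is a branch point of this map. Every other point of $S'$ lies in the image of $X(K)$, which is finite by (F2). So there are finitely many possibilities for the curve $U'_{\Qb}$, and by (F3) for the sheaf on it. An absolutely irreducible group stabilizes finitely many lattices up to scaling. Hence the partners, together with their lattices, fall into finitely many isomorphism classes over $\Qb$.

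It remains to bound the partners in one such class. Fix one of them. Let $\mathcal A$ be its automorphism group over $\Qb$, whose elements are automorphisms of $U'_{\Qb}$ together with a lifting to the lattice. By Schur's lemma, and since $|S'(\Qb)|\ge3$, the group $\mathcal A$ is a central extension of a finite group by the scalars $\Z_\ell^\times$. Any other partner in the class is the twist of the fixed one by a continuous cocycle $c:G_\Q\to\mathcal A$.

The finite group $\mathcal A_n=\mathcal A/(1+\ell^n\Z_\ell)$ acts faithfully on $X_n$. It therefore acts faithfully on $H^1(X_n,\Q_\ell)$, because the components have genus at least $2$. This representation and its twist by $c$ are both unramified outside $M$, by Lemma \ref{lem:unram}. So the image of $c$ in $\mathcal A_n$ is trivial on all inertia groups outside $M$. By Hermite's theorem there are finitely many such cocycles with values in $\mathcal A_n$.

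If two cocycles have the same image in $\mathcal A_n$, the corresponding partners have the form $\F''$ and $\F''\otimes\psi$ with $\psi:G_\Q\to1+\ell^n\Z_\ell$ a character. Multiplying together all the eigenvalues in their common spectrum shows that $\psi(\Fr_p)$ is a root of unity for large $p$. As $1+\ell^n\Z_\ell$ is torsion free, $\psi$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Lemma \ref{lem:elliptic} and Theorem \ref{thm:general} with $\ell=3$, there are finitely many possibilities for the sheaf of $\E'$, up to ${\rm PGL}_2(\Q)$. The sheaf determines $\E'$ up to isogeny over $\Q(T)$, by the isogeny theorem for finitely generated fields \cite[Chapter VI]{FW}. Each isogeny class is finite: the monodromy has finite index in ${\rm SL}_2(\Z)$, which bounds the degree of a cyclic isogeny.
\end{proof}

\section{Examples: Uniqueness and Non-uniqueness over $\Q(T)$}\label{sec:examples}

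\subsection{The Generic Family}

Regard $A$ and $B$ as binary forms of degrees $4n$ and $6n$, and suppose that $\Delta$ has $12n$ distinct roots. Then $\E$ has $12n$ singular fibers, all of type ${\rm I}_1$, and $\deg j=12n$. Consider the curves
\begin{equation}
C:\ x^3+Ax+B=0,\qquad D:\ z^2=-\Delta
\end{equation}
in the total spaces of $\OO(2n)$ and $\OO(6n)$ over $\PP^1$. Both are smooth, and $D$ has genus $6n-1$. The triple cover $\pi:C\to\PP^1$ satisfies
\begin{equation}\label{eq:push}
\pi_*\OO_C=\OO\oplus\OO(-2n)\oplus\OO(-4n),\qquad\omega_C=\pi^*\OO(4n-2).
\end{equation}
So $C$ is connected of genus $6n-2$. Let $J$ be its Jacobian.

\begin{lem}\label{lem:criterion}
Suppose that $\Delta$ has Galois group $S_{12n}$, and that $J[\ell]$ is an absolutely irreducible $G_\Q$-module for every prime $\ell$. Then every family $\E'$ with the same lower order terms as $\E$ is equivalent to $\E$.
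\end{lem}

\begin{proof}
By Lemma \ref{lem:elliptic}, $\E'$ has $12n$ singular fibers, all multiplicative, and $\deg j'=12n$. They are therefore all of type ${\rm I}_1$. A minimal equation for $\E'$ is then given by rational forms $A',B'$ of degrees $4n,6n$, and we obtain curves $C'$ and $D'$ as above.

\emph{The Jacobians are isogenous.} For $t\in U(\FF_p)$, the trace $a_t(p)$ is odd exactly when the cubic has no root modulo $p$. Checking the three cycle types, we see that the indicator of this event is $\frac13(1+\#D_t(\FF_p)-\#C_t(\FF_p))$. Sum over $t$, compare the two families, and take weight one parts. This gives
\[
[H^1(C,\Q_2)]+[H^1(D',\Q_2)]=[H^1(C',\Q_2)]+[H^1(D,\Q_2)]
\]
in the Grothendieck group. The representation $H^1(C,\Q_2)$ is irreducible by hypothesis. So is $H^1(D,\Q_2)$, as its reduction is the irreducible $S_{12n}$-module of even subsets of the roots modulo complements. Their dimensions differ, so $H^1(C,\Q_2)\cong H^1(C',\Q_2)$. By \cite{Fa}, $J$ is isogenous over $\Q$ to the Jacobian $J'$ of $C'$.

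\emph{The curves are isomorphic.} By irreducibility, the kernel of the isogeny is $J[m]$ for some $m$, so $J\cong J'$. Absolute irreducibility gives $\End_\Q J=\Z$, so $J$ has only one principal polarization over $\Q$. By Torelli's theorem, $C\cong C'$ over $\Q$.

\emph{The families are twists.} The curve $C$ has only one pencil of degree $3$. For $n\ge2$ this follows from the Castelnuovo-Severi inequality. For $n=1$ the genus is $4$, so two distinct pencils would add up to the canonical class. By \eqref{eq:push} that class is twice the given pencil, so this is impossible. After a substitution in ${\rm PGL}_2(\Q)$, we may therefore identify $C$ and $C'$ over $\PP^1$. By \eqref{eq:push}, the sections of $\pi^*\OO(2n)$ of trace zero form a line. Hence $x'=cx$ with $c\in\Q^\times$, and $(A',B')=(c^2A,c^3B)$.

\emph{The twist is trivial.} Let $\chi_c$ be the character of $\Q(\sqrt c)$. Lemma \ref{lem:elliptic} gives $\Theta_\E\cong\Theta_\E\otimes\chi_c$. If $\tau\in G_\Q$ fixes an odd number of roots of $\Delta$, its trace on $\Theta_\E$ is odd, and so $\chi_c(\tau)=1$. The permutations of cycle types $(3)$ and $(3,2)$ have an odd number of fixed points, and they generate $S_{12n}$. Hence such $\tau$ generate $G_\Q$, and $c$ is a square.
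\end{proof}

Theorem \ref{thm:generic} follows, since the hypotheses hold for $100\%$ of families by Lemma \ref{lem:galois}.

\subsection{The Family $y^2=x^3-3x+12T$}

\begin{thm}\label{thm:miller}
Every family with the same lower order terms as $\E:y^2=x^3-3x+12T$ is equivalent to $\E$.
\end{thm}

\begin{proof}
Here $\Delta=108(36T^2-1)$ and $\deg j=2$. The fibers at $\pm1/6$ have type ${\rm I}_1$, the fiber at $\infty$ is additive, and $\Theta_\E=\chi_3\oplus\chi_{-3}$. By Lemmas \ref{lem:elliptic} and \ref{lem:cohom}(1), $\E'$ has three singular fibers, all at rational points. Two have type ${\rm I}_1$, and $j'$ is finite at the third. Move them to $\pm1/6$ and $\infty$.

The minimal discriminant has degree divisible by $12$ and order at most $10$ at $\infty$. So the fiber there has type ${\rm II}^*$, and $A'$ is constant and $B'$ is linear. As $\Delta'$ vanishes at $\pm1/6$, we get $(A',B')=(-3c^2,12c^3T)$ for some $c\in\Q^\times$. Comparing $\Theta$ shows that $c$ or $-c$ is a square. Twisting by $-1$ is the substitution $T\mapsto-T$.
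\end{proof}

\subsection{The Families $y^2=x^3-3x+12T^8$ and $y^2=x^3-3x+192T^8$}

The polynomials $T^8$ and $16T^8$ are familiar from the Grunwald-Wang theorem and from Davenport's problem on value sets \cite{Fr}.

\begin{thm}\label{thm:wang}
These two families have the same lower order terms. They do not become isogenous after any substitution in ${\rm PGL}_2(\Q)$.
\end{thm}

\begin{proof}
For odd $p$, one of $2,-2,-1$ is a square in $\Z_p$. Since $16=(\sqrt{\pm2})^8=(1+\sqrt{-1})^8$, we have $16=u^8$ with $u\in\Z_p^\times$. The map $t\mapsto ut$ preserves measure and matches the fibers. For $p=2$, every fiber of either family has $c_4=144$ and discriminant of valuation $6$, so it has additive reduction. Thus the functions $b$ agree, and Lemma \ref{lem:moments} applies.

Each family has one additive fiber, at $\infty$. The multiplicative fibers lie at the roots of $36T^{16}=1$ and of $36\cdot256\,T^{16}=1$ respectively. An isogeny preserves the reduction types, so a substitution as in the statement would fix $\infty$ and match these two sets. Both sets have sum zero, so the substitution would be $T\mapsto cT$ with $c^{16}=256^{\pm1}$. No rational $c$ has this property.
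\end{proof}

\appendix

\section{Galois Groups for the Generic Family}\label{app}

\begin{lem}\label{lem:galois}
For each $n\ge1$, the hypotheses of Lemma \ref{lem:criterion} hold for $100\%$ of the pairs $(A,B)$.
\end{lem}

\begin{proof}
Let $\mathcal U\subset\mathbb A^{10n+2}$ be the open set of pairs for which $\Delta$ has $12n$ distinct finite roots. We use Hilbert's irreducibility theorem in the following form \cite[\S13]{Se}: for a finite Galois cover of $\mathcal U$, the specializations at $100\%$ of the integer points have the full Galois group. We also use the subfamily
\begin{equation}\label{eq:sub}
A=\alpha,\qquad B=T^{6n}+\beta T-\lambda,
\end{equation}
with $\alpha,\beta$ general complex numbers and $\lambda$ varying.

\emph{The roots of $\Delta$.} Evaluation of $(A,B)$ at two distinct points is a surjective linear map, and the curve $4u^3+27v^2=0$ is irreducible. So the variety of $(A,B,t_1,t_2)$ with $t_1\ne t_2$ and $\Delta(t_1)=\Delta(t_2)=0$ is irreducible. Hence the monodromy on the roots is $2$-transitive. In \eqref{eq:sub} we have $\Delta=27(B-s)(B+s)$ with $27s^2=-4\alpha^3$. A small loop around a value of $\lambda$ at which $B-s$ has a double root gives a transposition. So the monodromy group is $S_{12n}$, and Hilbert's theorem applies.

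\emph{The torsion of $J$.} The curves $C$ in \eqref{eq:sub} are the compactified level sets of a Morse perturbation of the quasi-homogeneous singularity $x^3+T^{6n}$. The vanishing cycles generate the homology of the affine curve, and hence generate $H_1(C,\Z)$. Up to sign they form one orbit under the group $\Pi$ generated by their Picard-Lefschetz transvections \cite[\S\S2--3]{AGV}. Over any field, a non-zero $\Pi$-stable subspace pairs non-trivially with some vanishing cycle. It then contains that cycle, and so contains them all. Thus $\Pi$ is absolutely irreducible in characteristic zero and modulo every prime.

By \cite[5.11]{De2}, $\Pi$ is Zariski dense in ${\rm Sp}_{2g}$, where $g=6n-2$. By strong approximation \cite{MVW}, its closure in ${\rm Sp}_{2g}(\widehat\Z)$ is open. So the family of Jacobians over $\mathcal U$ has open arithmetic monodromy in ${\rm GSp}_{2g}(\widehat\Z)$. For a family with this property over an open subset of projective space, Landesman, Swaminathan, Tao and Xu \cite[Theorem 1.1]{LSTX} prove that the Galois image has a fixed finite index $i$ in ${\rm GSp}_{2g}(\widehat\Z)$ at $100\%$ of the integer points. At these points and for $\ell>i$, the image modulo $\ell$ contains every element of order $\ell$, and hence contains ${\rm Sp}_{2g}(\FF_\ell)$. For each of the finitely many $\ell\le i$, Hilbert's theorem shows that the image contains $\Pi\bmod\ell$ at $100\%$ of the points.
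\end{proof}

\end{document}
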